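# Complete symmetry conditions for Yangian invariant Feynman integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all linear differential equations with polynomial coefficients obeyed by Feynman integrals on Baxter lattices with non-resonant propagator powers, in any dimension and at any loop order. For generic powers they all follow from conformal symmetry and the level-one momentum. If the lattice has parallel lines, they follow from conditions on the monodromy matrices of segments of the spin chain. In two dimensions this yields generators of the Picard–Fuchs ideal of every square and hexagonal fishnet. We also disprove the conjecture of Duhr, Klemm, Loebbert, Nega and Porkert that Yangian and permutation symmetries generate this ideal. It fails for every $m\times n$ rectangle with $m\ge2$, $n\ge3$.

## 1. General scheme and motivations

We study integrals depending on $N$ points $x_1,\dots,x_N$ in $D\geq1$ dimensions. Let $\mathcal D$ be the algebra of differential operators in these points with polynomial coefficients. All ideals are left ideals. We put
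$$\kappa=D/2,\qquad \Lambda=\mathbb Z+\kappa\mathbb Z .$$

A *Baxter lattice* consists of $N$ simple arcs in a disc, called lines, with ends numbered $1,\dots,2N$ along the boundary. Two lines cross at most once, transversally, and there are no triple points. The faces are coloured black and white so that the boundary arcs $(2i-1,2i)$ are black. We assume that these $N$ arcs lie in different faces. The black faces are the vertices of a graph $G$, and the crossings are its edges. The face at $(2i-1,2i)$ carries $x_i$. The other black faces carry integration variables $y$.

Each line has a *rapidity* $e\in\mathbb C$. If its ends are $i<j$, we set $w_i=e$ and $w_j=e+\kappa$. At a crossing, take two ends $l<l'$ which are consecutive among the four ends of the two lines and bound a black sector. The corresponding edge has the power
$$a=\kappa-(w_{l'}-w_l).\tag{1.1}$$
Thus $a\in\Lambda$ exactly when the two rapidities differ by an element of $\Lambda$. The integrand $\Omega_G$ is the product of the propagators $((v-v')^2)^{-a}$ over the edges $vv'$. A *period* is its integral over a compact twisted cycle avoiding the singularities of the propagators.

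For straight lines take $w_l=\kappa\theta_l/\pi$. Here $\theta_l$ is the outward direction at the end $l$, lifted to $\mathbb R$ within $\pi/2$ of a continuous lift of the outer normal. By the theorem of turning tangents, (1.1) becomes $a=\kappa(1-\alpha/\pi)$, where $\alpha$ is the angle of the black sector. This is the rule of [3,5]. It covers all loom graphs and all fishnets cut from regular tilings.

The conformal generators $J(\Delta)$ acting on a point $z$ are
$$\partial_\mu,\quad \ell^{\mu\nu}=z^\mu\partial^\nu-z^\nu\partial^\mu,\quad H=z\cdot\partial+\Delta,\quad K_\mu=2z_\mu H-z^2\partial_\mu .$$
The point $x_i$ has weight $\Delta_i=\kappa+w_{2i-1}-w_{2i}$ and evaluation parameter $s_i=\frac12(w_{2i-1}+w_{2i}-\kappa)$. The level-one momentum is
$$\widehat P^\mu=\frac12\sum_{j<k}\Big(H_j\partial_k^\mu-\ell_j^{\mu\nu}\partial_{k\nu}-(j\leftrightarrow k)\Big)+\sum_ks_k\partial_k^\mu .\tag{1.2}$$

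Let $\mathrm{Cl}$ be the Clifford algebra with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$, and write $\mathbf v=v^\mu\gamma_\mu$. Define
$$\xi_{2i-1}=\tfrac12\partial_i,\quad \xi_{2i}=x_i-x_{i+1},\qquad g(v)=\begin{pmatrix}\mathbf v&1\\1&0\end{pmatrix},\quad d(b)=\begin{pmatrix}1&0\\0&b\end{pmatrix}.$$
The segment of ends $[i,j]$, $i<j$, has the monodromy
$$T_{ij}(u)=d(u-w_i)\,g(\xi_i)\,d(u-w_{i+1})\cdots g(\xi_{j-1})\,d(u-w_j+\kappa),$$
in which only the last factor is shifted by $\kappa$. Let $E_{ij}(u)=\prod(u-e)$, taken over the lines with both ends in $[i,j]$. The *cut relations* on a function $\Phi$ are
$$T_{ij}(u)\,\Phi\equiv0\pmod{E_{ij}(u)},\qquad 1\le i<j\le 2N.\tag{1.3}$$
The components of the remainders of $T_{ij}$ modulo $E_{ij}$ are finitely many differential operators. They generate an ideal $\mathcal I\subset\mathcal D$.

**Theorem 1.** *Assume that no power $a$ lies in $\Lambda$. Then $\mathcal D/\mathcal I$ is a simple holonomic module, and $\mathcal I$ annihilates every period of $G$. Hence $\mathcal I$ is the full annihilator of each non-zero period, and of any other non-zero solution of (1.3).*

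**Theorem 2.** *If no two rapidities differ by $0$ or $\pm\kappa$, then $\mathcal I$ is generated by the total conformal generators and the $\widehat P^\mu$.*

So for generic rapidities, every differential equation of the integral follows from Yangian symmetry. The next result shows that the condition on the rapidities cannot simply be dropped.

**Theorem 3.** *Let $G$ be the $m\times n$ square fishnet with $m\ge2$, $n\ge3$, and take $D=1$, $a=1/4$. There are a third-order operator $R$ annihilating all periods and a holomorphic function $\Psi$ with $R\Psi\ne0$, with the following property. The function $\Psi$ is annihilated by the total conformal generators. It is also annihilated by every operator of the form (1.2) that annihilates all periods, whatever ordering of the legs and constants $s_k$ are used.*

Yangian invariance of fishnet integrals was found in [4] and extended to loom graphs and general planar graphs in [5,6]. Whether it determines the integrals is the basic question of the Yangian bootstrap [7]. Particular graphs were treated in [7,8]. Trees have additional partial symmetries [9], which were used in [10] to fix track integrals in one and two dimensions. For general dimension the question is stated as open in [12].

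For two dimensions, Duhr, Klemm, Loebbert, Nega and Porkert [11,12] conjectured that the Yangian and its permutations generate the Picard–Fuchs ideal of the Calabi–Yau family attached to a fishnet. They checked this on small graphs, among them the $1\times2$, $1\times3$ and $2\times2$ rectangles. Theorem 3 disproves the conjecture, first at six loops and ten legs. Theorem 1 supplies the correct generators.

The method comes from Chicherin and Kirschner [1]. They express Yangian symmetry as an eigenvalue relation of the monodromy, permute spectral parameters by similarity transformations, and invert part of the monodromy to obtain a crossing form of the relation. They use these operations to construct solutions. We apply them to the module of all differential consequences of the relation and show that they preserve its simplicity.

The conformal Lax matrix and its intertwiners are those of [2]. Our proof that periods obey (1.3) is a version of the lasso method [4,5]. The reduction of graphs is borrowed from electrical networks [13]. Lemma 4 is an elementary form of the translation argument behind [14], and the induction is modelled on Katz's middle convolution [15].

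Section 2 relates the cut relations to the Yangian generators and proves Theorem 2. Section 3 compares the ideals of different lattices and proves Theorem 1. Section 4 treats two-dimensional fishnets and proves Theorem 3. Section 5 discusses the scope of the results.

## 2. Monodromy operators

In this section $\Phi$ is a vector in an arbitrary $\mathcal D$-module.

### 2.1 Segments of the chain

Our matrices lie in $\mathrm{Mat}_2(\mathrm{Cl})\otimes\mathcal D$. We write $B\star B'$ for the product in which the operator components of $B'$ stand to the left of those of $B$, while the order in $\mathrm{Mat}_2(\mathrm{Cl})$ is kept. Then $(B\star B')\Phi$ is obtained by applying operators to the components of $B\Phi$. With $h(v)=\left(\begin{smallmatrix}1&\mathbf v\\0&1\end{smallmatrix}\right)$ we have
$$g(v+v')=h(v')g(v)=g(v)g(0)g(v').\tag{2.1}$$
If the components of $v$ commute, $g(v)$ and $h(v)$ are invertible for both products.

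The only non-zero commutators among the $\xi_k$ are $[\xi_k^\mu,\xi_{k+1}^\nu]=\frac12\delta^{\mu\nu}$. Hence $\boldsymbol\xi_k\boldsymbol\xi_{k+1}=\boldsymbol\xi_k\star\boldsymbol\xi_{k+1}+\kappa$, and
$$g(\xi_k)\,d(b)\,g(\xi_{k+1})=\big(g(\xi_k)\,d(b+\kappa)\big)\star g(\xi_{k+1}).\tag{2.2}$$
The same holds with $h$ as the last factor. Therefore
$$T_{i-1,j}=d(u-w_{i-1})g(\xi_{i-1})T_{ij},\qquad T_{i,j+1}=\big(T_{ij}\star g(\xi_j)\big)d(u-w_{j+1}+\kappa).$$
This proves the following.

**Lemma 1.** *Adding an end $l$ on either side of a segment does not lower the order of vanishing of $T_{ij}(u)\Phi$ at $u=e$. The order is unchanged if $e\neq w_l$ and $e\neq w_l-\kappa$.*

### 2.2 Two neighbouring ends

Fix $1\le k<2N$. Put $z=x_i$ if $k=2i-1$, and $z=-\frac12(\partial_1+\dots+\partial_i)$ if $k=2i$. In both cases $z$ and $\partial_z:=2\xi_k$ generate a Weyl algebra $W$, and $\mathcal D=W\otimes A$, where the commutant $A$ is again a Weyl algebra. We have
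$$\xi_{k-1}=\xi'_{k-1}-z,\qquad \xi_{k+1}=\xi'_{k+1}+z,$$
with $\xi'_{k\pm1}$ in $A$. All $\xi_l$ with $|l-k|>1$ lie in $A$.

Matrix multiplication gives the Lax matrix of [2],
$$L(u):=g(-z)\,d(u-w_k)\,g(\xi_k)\,d(u-w_{k+1})\,h(z)=u-s+M,\tag{2.3}$$
$$M=\frac12\begin{pmatrix}-H-\boldsymbol\ell&-\mathbf K\\ \boldsymbol\partial&H-\boldsymbol\ell\end{pmatrix},\qquad\boldsymbol\ell=\tfrac14[\gamma_\mu,\gamma_\nu]\ell^{\mu\nu}.$$
The generators act on $z$, with
$$\Delta=\kappa+w_k-w_{k+1},\qquad s=\tfrac12(w_k+w_{k+1}-\kappa).$$
Exchanging $w_k$ and $w_{k+1}$ keeps $s$ and replaces $\Delta$ by $D-\Delta$. By (2.1),
$$g(\xi_{k-1})d(u-w_k)g(\xi_k)d(u-w_{k+1})g(\xi_{k+1})=g(\xi'_{k-1})g(0)\,L(u)\,g(\xi'_{k+1}).\tag{2.4}$$

For $k=2i-1$ we write $L_i$ and $M_i$. From (2.1) and (2.2),
$$L_i\cdots L_j=g(-x_i)\big(T_{2i-1,2j}\star h(x_j)\big).\tag{2.5}$$
Put $T=L_1\cdots L_N$ and $E=E_{1,2N}$. Both are monic of degree $N$. So the cut relation of the whole chain is the eigenvalue relation
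$$T(u)\Phi=E(u)\Phi .\tag{2.6}$$

### 2.3 Level-one generators

The next statement is standard in substance. We prove it in our conventions.

**Lemma 2.** *Relation (2.6) holds if and only if $\Phi$ is annihilated by the total conformal generators and the $\widehat P^\mu$.*

*Proof.* Write $M_i=\sum_a\Gamma^aJ_{a,i}$. This is the split Casimir operator of site $i$ and a spinor representation [2]. Regard the latter as site $0$, with generators $J_{a,0}=\Gamma_a$. Let $C_{jk}$ be the split Casimir operators, so that $C_{0i}=M_i$. For fixed $a$ define
$$\omega_{jk}=\tfrac12[J_{a,j},C_{jk}]=-\omega_{kj},\qquad \widehat J_a=\sum_ks_kJ_{a,k}-\sum_{1\le j<k}\omega_{jk}.$$
Since $[C_{0j},C_{0k}+C_{jk}]=0$,
$$\widehat M:=\sum_a\Gamma^a\widehat J_a=\tfrac12\sum_{j<k}[M_j,M_k]+\sum_ks_kM_k .$$
The lower left entry of $\widehat M$ is $\frac12\gamma_\mu\widehat P^\mu$. The $\widehat J_a$ transform in the adjoint representation, which is generated by the translations. So the second condition of the lemma means $M_{\rm tot}\Phi=\widehat M\Phi=0$, where $M_{\rm tot}=\sum M_i$.

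Let $t$ be the anti-automorphism of $\mathrm{Mat}_2(\mathrm{Cl})$ that takes the adjugate matrix and reverses products of $\gamma$'s. Then $M^t=-M$. Put $\sigma=\sum s_i$, which is also the sum of the rapidities. The coefficient of $u^{N-1}$ in $T-E$ is $M_{\rm tot}$. The $t$-odd part of the coefficient of $u^{N-2}$ is $\widehat M-\sigma M_{\rm tot}$. This proves one direction.

For the converse, note that $h(z)g(-z)=g(0)$. So (2.3) is conjugate to a triangular matrix with diagonal entries $u-w_{k+1}$, $u-w_k$. Hence $M^2+\kappa M$ is a scalar, $L^t(u-\kappa)L(u)=(u-w_k)(u-w_{k+1})$, and
$$T^t(u-\kappa)\,T(u)=E(u-\kappa)\,E(u).\tag{2.7}$$
Define
$$\widehat J^{(i)}=(u-\tfrac\kappa2)\Gamma_a+\widehat J_a+\sum_{1\le k\le i}\omega_{0k}-\sum_{k>i}\omega_{0k}.$$
We claim $\widehat J^{(i-1)}L_i=L_i\widehat J^{(i)}$. Terms involving a site other than $0,i$ depend on these two sites only through the sums $J_{b,0}+J_{b,i}$, so they commute with $L_i$. The remaining difference is $-\frac12[\Gamma_a,M_i^2+\kappa M_i]=0$. Thus $\widehat J^{(0)}T=T\widehat J^{(N)}$.

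Assume $M_{\rm tot}\Phi=\widehat M\Phi=0$ and put $Z(u)=(T(u)-E(u))\Phi$. The last identity and conformal invariance give
$$(u-\tfrac\kappa2)[\Gamma_a,Z]+\Big(\widehat J_a-\sum_k\omega_{0k}\Big)Z=0,\qquad[\Gamma_a,Z]+\sum_kJ_{a,k}Z=0 .$$
Suppose $Z=cu^r+c'u^{r-1}+\dots$ with $c\ne0$, where necessarily $r<N$. The first equation gives $[\Gamma_a,c]=0$. The second then gives $M_{\rm tot}c=0$. By (2.7),
$$T^t(u-\kappa)Z(u)+E(u)Z^t(u-\kappa)=0 .$$
Its two leading coefficients read $c+c^t=0$ and $c'+c'^t=(N-r)\kappa\,c$. So $c$ is both odd and even under $t$, a contradiction. ∎

*Proof of Theorem 2.* Let $e$ be the rapidity of a line with both ends in $[i,j]$. It is a simple zero of $E_{ij}$. Every end $l$ outside $[i,j]$ belongs to another line, so $e\ne w_l$ and $e\ne w_l-\kappa$. By Lemma 1, $T_{ij}\Phi$ and $T_{1,2N}\Phi$ vanish at $e$ to the same order. Hence (2.6) implies all cut relations, and Lemma 2 applies. ∎

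## 3. Relations between symmetry ideals

### 3.1 Similarity transformations

Let $U_\Delta\subset W$ be the unital algebra generated by the $J(\Delta)$, and put $\Box=\partial_z^2$. Commuting $\Box^\alpha$ through $K_\mu$ gives
$$\Box^\alpha K_\mu(\Delta)=K_\mu(\Delta+2\alpha)\,\Box^\alpha+4\alpha(\Delta+\alpha-\kappa)\,\partial_\mu\Box^{\alpha-1}.\tag{3.1}$$
Conjugation by $\Box^{\kappa-\Delta}$ is therefore an automorphism $\vartheta$ of $W[\Box^{-1}]$ taking $J(\Delta)$ to $J(D-\Delta)$.

**Lemma 3.** *Let $\Delta\notin\Lambda$. If a left ideal $\mathfrak a\subset W$ satisfies $\mathfrak aU_\Delta\subset\mathfrak a$ and contains a power of $\Box$, then $\mathfrak a=W$.*

*Proof.* Let $\Box^{r+1}\in\mathfrak a$. By (3.1) with $\alpha=r+1$, all $\partial_\mu\Box^r$ lie in $\mathfrak a$. Modulo the left ideal they generate, (3.1) with $\alpha=r$ gives
$$\sum_\mu\partial_\mu\Box^rK_\mu\equiv4(\kappa+r)(\Delta+r)\,\Box^r .$$
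So $\Box^r\in\mathfrak a$, and we descend to $r=0$. ∎

**Lemma 4.** *Let $\Delta\notin\Lambda$, and let $V$ be a $U_\Delta$-stable subspace generating a $W$-module $\mathcal M$. Then every non-zero $W$-submodule of $\mathcal M$ meets $V$ non-trivially.*

*Proof.* Let $X$ be the span of $1,z_\mu,z^2$. For $f\in X$, the operator $J(\Delta-1)f-fJ(\Delta)$ is multiplication by an element of $X$. Hence $U_{\Delta-1}X\subset XU_\Delta$ for every weight $\Delta$. The spaces $V_r=X^rV$ are thus $U_{\Delta-r}$-stable. They increase and exhaust $\mathcal M$.

Let $Q=\{q\in W: qX\subset U_{\Delta-r}\}$. Then $QV_{r+1}\subset V_r$ and $QU_{\Delta-r-1}\subset Q$. Moreover $\Box\in Q$. To see this, note that $z\cdot\partial$ belongs to every $U_\Delta$, and that
$$z_\mu\Box=(z\cdot\partial)\partial_\mu+\ell_{\mu\nu}\partial^\nu,\qquad z^2\Box=2(H-1)\,z\cdot\partial-K\cdot\partial,$$
while $[\Box,z_\mu]=2\partial_\mu$ and $[\Box,z^2]=4z\cdot\partial+2D$. Lemma 3 gives $WQ=W$. So each non-zero vector of $V_{r+1}$ is sent by some $q\in Q$ to a non-zero vector of $V_r$. Iterating this proves the lemma. ∎

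### 3.2 Exchange of two ends

The ideal $\mathcal I$ depends only on the pairing of the ends and on the rapidities. Suppose $w_k-w_{k+1}\notin\Lambda$, so that $k$ and $k+1$ belong to different lines. Let $\mathcal I'$ be the ideal obtained by exchanging these two ends.

**Proposition 5.**

*(a) $\mathcal I$ has generators that are $A$-linear combinations of $1$ and the $J(\Delta)$. Replacing $J(\Delta)$ by $J(D-\Delta)$ in them gives generators of $\mathcal I'$.*

*(b) If $\mathcal D/\mathcal I'$ is simple and holonomic, so is $\mathcal D/\mathcal I$.*

*Proof.* (a) Consider (1.3) at each zero $e$ of $E_{ij}$ separately. Suppose the segment contains exactly one of $k,k+1$. At least one of $w_k,w_{k+1}$ is incongruent to $e$ modulo $\Lambda$. Add the corresponding end to the segment, or remove it. This does not change the multiplicity of $e$ in $E_{ij}$. By Lemma 1 it does not change the condition at $e$ either. So it suffices to use segments containing both ends or neither. For these, $E_{ij}$ is unaffected by the exchange.

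If a segment contains neither end, $T_{ij}$ has components in $A[u]$ and is unaffected too. If it contains both, we use (2.4). When $i=k$ we first multiply by $g(-z)$ on the left, and when $j=k+1$ we apply $\star\,h(z)$. These invertible operations bring $T_{ij}$ to the form $B\,L(u)\,B'$. Here $B,B'$ have components in $A[u]$ and do not involve $w_k,w_{k+1}$. This proves (a).

(b) Let $\mathcal M=\mathcal D/\mathcal I$, let $\Phi$ be the class of $1$, and put $V=U_\Delta A\Phi$. We first show that
$$V=A[\partial_z]\,\Phi .\tag{3.2}$$
Since $J\,\mathbb C[\partial_z]\subset\mathbb C[\partial_z]+\sum_{J'}\mathbb C[\partial_z]J'$, it suffices to prove $J\Phi\in A[\partial_z]\Phi$ for each generator $J$. For odd $k$ this follows from $M_{\rm tot}\Phi=0$. For even $k$, equations (2.4)–(2.6) give
$$B\,L(u)\,B'\,\Phi=T_{1,2N}(u)\Phi=E(u)\begin{pmatrix}0&1\\1&\mathbf x_1-\mathbf x_N\end{pmatrix}\Phi .$$
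The components of $x_1-x_N=\sum_i\xi_{2i}$ lie in $A[\partial_z]$. Over $A\otimes\mathbb C(u)$ the matrix $B$ is invertible, and $B'$ is $\star$-invertible by (2.2). Also $LB'=L\star B'$. Removing $B$ and $B'$ expresses $L(u)\Phi$ through $A[\partial_z]\Phi$. This is the crossing form of [1], and it proves (3.2).

Call a vector *torsion* if a power of $\Box$ kills it. Torsion vectors form a $\mathcal D$-submodule, since $\Box$ is locally ad-nilpotent. The ring $A[\partial_z]$ is Noetherian and $\Box$ is central in it. By (3.2), a torsion $U_\Delta A$-subquotient of $V$ is therefore killed by a single power of $\Box$. Two consequences follow.

- $\mathcal M$ has no torsion. Let $V'$ be the torsion part of $V$. Its annihilator in $W$ satisfies the hypotheses of Lemma 3, so $V'=0$. Now apply Lemma 4.
- $\mathcal M$ has no non-zero torsion quotient. By the same argument the image of $V$ in such a quotient vanishes, and this image generates it.

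Hence $\mathcal M$ is simple if and only if $\mathcal M[\Box^{-1}]$ is simple over $\mathcal D[\Box^{-1}]$. The same holds for $\mathcal M'=\mathcal D/\mathcal I'$. By (a), $\vartheta$ identifies the two localized ideals, so simplicity passes from $\mathcal M'$ to $\mathcal M$.

Finally, $\mathcal M$ embeds in $\mathcal M'[\Box^{-1}]$ twisted by a complex power of $\Box$. Localizing a holonomic module at a polynomial and twisting by a power of that polynomial preserves holonomicity [16]. We apply this after Fourier transformation in $z$. ∎

### 3.3 Short lines

A line is *short* if its ends are $k,k+1$. Deleting it leaves a chain of $N-1$ points, whose operator algebra is $A$. In this chain the single variable $\xi_{k-1}+\xi_{k+1}$ replaces $\xi_{k-1},\xi_k,\xi_{k+1}$. If $k=1$ or $k=2N-1$, the two outermost variables are dropped instead. Let $\mathcal I''\subset A$ be the ideal of the shorter chain.

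**Proposition 6.** *$\mathcal I$ is generated by $\mathcal I''$ and the components of $\xi_k$. Thus $\mathcal D/\mathcal I=\mathbb C[z]\otimes A/\mathcal I''$, which is simple and holonomic if $A/\mathcal I''$ is.*

*Proof.* Let $e$ be the rapidity of the short line. We have
$$T_{k,k+1}=\begin{pmatrix}\boldsymbol\xi_k&u-e\\u-e&0\end{pmatrix},$$
so its cut relation is $\xi_k\Phi=0$. Assume this relation. In a segment containing $k$ and $k+1$, move $\xi_k$ to the right by (2.2). The three factors belonging to $[k,k+1]$ then become $(u-e)g(0)$.

If $i<k$ and $j>k+1$, (2.1) shows that $T_{ij}\Phi$ is $u-e$ times the corresponding expression for the shorter chain. The polynomial $E_{ij}$ contains the same extra factor. Segments avoiding $k$ and $k+1$ are common to both chains. Together these cases give exactly the relations of $\mathcal I''$.

The remaining relations follow from them. For $[i,k]$ and $[k+1,j]$ use Lemma 1. For $[i,k+1]$ and $[k,j]$ use the factor $(u-e)g(0)$ together with the relations for $[i,k-1]$ and $[k+2,j]$.

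The last assertion holds because $\mathbb C[z]$ is a simple holonomic $W$-module with only scalar endomorphisms. ∎

### 3.4 Recurrent construction

We need a known fact about lattices, cf. [13].

**Lemma 7.** *A non-empty lattice has a short line, or a triangular face whose base is a boundary arc $(k,k+1)$ with $k<2N$.*

*Proof.* Suppose no line is short, and take a line $(i,j)$ with $j-i$ minimal. No line has both ends strictly between $i$ and $j$. Consider pairs of ends $l,l'\in[i,j)$ such that the first crossing met from $l$ is with the line ending at $l'$. Such a pair exists with $l=i$. Choose one with $|l-l'|$ minimal.

Any other line entering the triangle of this pair must run from the base to the side through $l'$. Its first crossing, starting from the base, would give a closer pair. So the triangle is a face. ∎

*Proof of Theorem 1.* We use induction on the number of lines plus the number of crossings. By Lemma 7 we can either delete a short line or push the top of a boundary triangle out of the disc. The second move exchanges the ends $k,k+1$, and $w_k-w_{k+1}\notin\Lambda$ by hypothesis. Neither move changes the powers of the other edges. Propositions 5 and 6 show that $\mathcal D/\mathcal I$ is simple and holonomic. The empty lattice gives $\mathbb C$.

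It remains to treat the periods. Let $\mathcal O$ be the ring of polynomials in $x,y$ with the squared edge lengths inverted. Let $\mathcal H_G$ be $\mathcal O\,\Omega_G$ modulo total $y$-derivatives. We show by the same induction that $\mathcal I$ kills the class of $\Omega_G$. During the induction several arcs $(2i-1,2i)$ may lie in one face. Then $\Omega_G$ includes delta functions identifying their points, and we allow derivatives of these. Let $G'$ be the reduced graph.

*Short line.* For odd $k$, $\Omega_G$ does not depend on $z$. For even $k$, $\Omega_G=\delta(\xi_k)\Omega_{G'}$. In both cases Proposition 6 applies.

*White triangle.* Here $k$ is even and $\Omega_G=(\xi_k^2)^{-a}\Omega_{G'}$ with $a=w_{k+1}-w_k$. Multiplication by this factor is an $A$-linear map $\mathcal H_{G'}\to\mathcal H_G$. By (3.1) it intertwines $J(D-\Delta)$ with $J(\Delta)$. Now apply Proposition 5(a).

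*Black triangle.* Here $k=2i-1$, and $x_i$ has a single edge, of power $\Delta$. Consider the $A$-linear map
$$f(x_i)\mapsto((x_i-y)^2)^{-\Delta}f(y)$$
from $\mathcal H_{G'}$ to $\mathcal H_G$. It sends the class of $\Omega_{G'}$ to that of $\Omega_G$. Its kernel function is killed by $J_{x_i}(\Delta)+J_y(\Delta)$, and the formal transpose of $J(\Delta)$ is $-J(D-\Delta)$. So the map intertwines $J(D-\Delta)$ with $J(\Delta)$, and Proposition 5(a) applies again.

Total derivatives integrate to zero on compact twisted cycles, so $\mathcal I$ kills the periods. The annihilator of a non-zero solution is a proper ideal containing the maximal ideal $\mathcal I$, so it equals $\mathcal I$. ∎

**Remark.** For loom graphs, the Euclidean integral over $\mathbb R^D$ is annihilated by the conformal generators and $\widehat P^\mu$ [5,6]. The evaluation parameters of [6] are our $-s_i$. Under the hypotheses of Theorems 1 and 2, these operators therefore generate its full annihilator, wherever it is defined and non-zero. The generators of $\mathcal I$ are polynomial in the rapidities. So if the integral converges locally uniformly in the points and rapidities, the cut relations persist when lines become parallel, and Theorem 1 still applies.

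## 4. Fishnets in two dimensions

### 4.1 The Picard–Fuchs ideal

In two dimensions an isotropic fishnet with vertices of valency $V=3$ or $4$ has a holomorphic integrand with propagators $(v-v')^{-2/V}$ [11,12]. This is our $\Omega_G$ for $D=1$ and $a=1/V$. From now on $\gamma_1=1$, $\kappa=\frac12$ and $\Lambda=\frac12\mathbb Z$. The Picard–Fuchs ideal $\mathrm{PFI}(G)$ is the annihilator of all periods among operators with rational coefficients.

We shall use the following cycles. Take disjoint paths $\pi_p$ in a graph, each joining two external points, which together contain all internal vertices. Assume that no further edge joins two vertices of the same path. Put the ends of $\pi_p$ at $c_p$ and $c_p+\delta_p$ with $\delta_p$ small, keeping the $c_p$ and the other external points distinct. Integrate over the simplices on which the vertices of each path are ordered along the segment between its ends. If $\operatorname{Re}2a<1$ on all steps, rescaling gives
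$$\prod_p\delta_p^{\nu_p}\,F(x),\qquad\nu_p=\#\{\text{internal vertices of }\pi_p\}-\sum_{\text{steps of }\pi_p}2a .\tag{4.1}$$
Here $F$ is holomorphic. At $\delta=0$ it is a product of Dirichlet integrals and the remaining propagators, hence non-zero. If no step has $2a\in\mathbb Z$, the simplices can be regularized to a compact twisted cycle [17]. Then (4.1) is a period.

**Corollary 8.** *For every square or hexagonal fishnet, $\mathrm{PFI}(G)$ is generated by the cut relations, and it is a maximal left ideal.*

*Proof.* The rows of the tiling, which are zigzags in the hexagonal case, provide paths as above. So there is a non-zero period. Now use Theorem 1 and the fact that the localization of a simple module is simple or zero. ∎

**Remark.** Suppose one integrates instead over cycles of a smooth projective model of the cyclic cover, on which $\Omega_G\,dy$ is holomorphic. The ideal is the same. Indeed, the kernel of restriction to the open part is a subvariation of Hodge structure containing no holomorphic top forms [18]. By polarization it has a flat complement containing our form.

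### 4.2 A third-order operator

Let $G$ be the $m\times n$ rectangle, $m\ge2$, $n\ge3$. Its internal vertices are $(r,c)$ with $1\le r\le m$, $1\le c\le n$. Its legs have $r\in\{0,m+1\}$ or $c\in\{0,n+1\}$. The lines of the lattice are the diagonals $r\pm c\in\mathbb Z+\frac12$.

Start the numbering with the legs $x_1,\dots,x_4$ at $(0,2),(0,1),(1,0),(2,0)$. Up to a common shift,
$$(w_1,\dots,w_8)=(0,\tfrac14,0,\tfrac14,\tfrac14,\tfrac12,\tfrac14,\tfrac12).$$
The parallel lines $r+c=\frac52$ and $r+c=\frac32$ have the ends $(1,8)$ and $(3,6)$. Thus $E_{18}=u^2$. By (2.5) and Theorem 1, all periods are annihilated by
$$R=\frac{d}{du}\Big[(u+\tfrac18+M_1)(u+\tfrac18+M_2)(u-\tfrac18+M_3)(u-\tfrac18+M_4)\Big]_{21}\Big|_{u=0}.$$
The leading part of $M_i$ is $\frac12(-x_i,1)^T(1,x_i)\,\partial_i$. Hence
$$R=\frac18\sum_{1\le i<j<k\le4}(x_i-x_j)(x_j-x_k)\,\partial_i\partial_j\partial_k+\text{terms of order at most two}.\tag{4.2}$$

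### 4.3 An additional Yangian invariant

Call a numbering of the legs *admissible* if it follows the boundary from any starting leg in either direction, except that the two legs at a corner may be interchanged. Each admissible numbering has its own operator $\widehat P$, which kills the periods by Theorem 1 and Lemma 2.

Form a graph $G^+$ by adding the diagonal edges from $(p,2)$ to $(p+1,3)$ for $0\le p\le m-1$. None of them touches a corner leg. In the lattice, the $p$-th new edge makes the neighbouring tracks $r+c=p+\frac52$ and $r+c=p+\frac72$ cross. A product of distinct adjacent transpositions is reduced, and the rerouted lines stay monotone in $c-r$. So no two lines cross twice, and $G^+$ again comes from a Baxter lattice.

The directions at the ends are unchanged. For every admissible numbering we may therefore keep the $w_l$ of $G$. Then (1.1) gives $a=\frac14$ on the old edges. It gives $a=0$ on the new ones, because their black sectors lie between ends of opposite direction. Thus $\Omega_{G^+}=\Omega_G$.

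Consider the following paths in $G^+$, where $\dashrightarrow$ marks a new edge:
$$\begin{aligned}\pi_0&:\ (0,2)\dashrightarrow(1,3)\to\dots\to(1,n+1),\\ \pi_p&:\ (p,0)\to(p,1)\to(p,2)\dashrightarrow(p+1,3)\to\dots\to(p+1,n+1),\qquad 0<p<m,\\ \pi_m&:\ (m,0)\to(m,1)\to(m,2)\to(m+1,2).\end{aligned}$$
They satisfy the conditions of Section 4.1. Let $\Psi$ be the corresponding integral (4.1). Its exponents are
$$\nu_0=\tfrac{n-2}2,\qquad\nu_p=\tfrac n2\quad(0<p<m),\qquad\nu_m=\tfrac12,$$
and none of them is zero.

Fix an admissible numbering and perturb the rapidities of $G^+$ generically. Then no power lies in $\Lambda$, so the integral is a period and obeys (2.6). It converges and depends holomorphically on the rapidities near their original values. Removing the perturbation, we find that $\Psi$ is killed by the conformal generators and by every admissible $\widehat P$.

On the other hand, $x_1,x_3,x_4$ are the starting points of $\pi_0,\pi_1,\pi_2$, and $x_2$ is not an end of any path. The other ends of the paths are not among $x_1,\dots,x_4$. In (4.2) only the term with $\partial_1\partial_3\partial_4$ can lower all three exponents $\nu_0,\nu_1,\nu_2$. Therefore
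$$\lim_{\delta\to0}\ \delta_0\delta_1\delta_2\,\frac{R\Psi}{\Psi}=-\frac18\,\nu_0\nu_1\nu_2\,(x_1-x_3)(x_3-x_4)\neq0 ,$$
and $R\Psi\ne0$.

### 4.4 Other orderings

The conjecture in [12] allows all permutations preserving the integral, including any that are not automorphisms of the graph. We show that these give nothing new.

The internal vertices carrying legs form a cycle of length at least six. Take two disjoint edges of this cycle, and choose a leg at each of their four vertices. This gives two paths, which we integrate over as in Section 4.1. The other internal vertices are integrated over circles, as follows.

For large $\rho$, put each vertex $(r,c)$ outside the two paths at modulus $\rho^{r+c}$. Place a path whose internal vertices have $r+c=q$ and $q+1$ near a point of modulus $\rho^{q+1/2}$. Let the two points $c_1,c_2$ chosen in this way be distinct. Each remaining internal vertex $y$ has two neighbours of smaller modulus and two of larger modulus. So the integrand is single-valued on the torus. As $\rho\to\infty$, its leading dependence on these vertices is $\prod y^{-1}$. We obtain a period
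$$\Pi=(\delta_1\delta_2)^{1/2}F,\qquad F|_{\delta=0}\neq0 .$$

Let $\widetilde P$ be an operator of the form (1.2), for some ordering $\prec$ and some constants $s_k$, which kills all periods. Its second-order part is $\frac12\sum_{j\prec k}(x_j-x_k)\partial_j\partial_k$. The limit of $\delta_1\delta_2\,\Pi^{-1}\widetilde P\,\Pi$ as $\delta\to0$ is $\pm\frac14(c_1-c_2)$ if the two pairs of legs interlace in $\prec$, and zero otherwise. So they do not interlace.

Choose one leg at every vertex of the cycle, and fix an edge of the cycle. The other chosen legs are linked by a chain of edges disjoint from the fixed one. They therefore all lie on one side of the fixed pair in the cyclic order defined by $\prec$. Hence $\prec$ induces the boundary order, or its reverse, on the chosen legs. This holds for every choice at the corners, so $\prec$ is admissible.

It follows that $\widetilde P$ differs from an admissible $\widehat P$ by an operator $\sum b_i\partial_i$ with constant $b_i$, which kills all periods. Applying it to $\Pi$ shows that $b_i=b_j$ for legs at adjacent vertices of the cycle. So all $b_i$ are equal, and $\widetilde P\Psi=0$. This completes the proof of Theorem 3. ∎

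The Yangian differential ideal $\mathrm{YDI}(G)$ of [12] is generated by the Yangian, by the two-site densities of legs sharing a vertex, and by the images of these under permutations preserving the integral. Star-triangle moves, which may add further densities, do not occur in a square fishnet. This ideal contains the one proposed in [11].

**Corollary 9.** *For every $m\times n$ square fishnet with $m\geq2$, $n\geq3$, we have $\mathrm{YDI}(G)\neq\mathrm{PFI}(G)$. The conjecture of [11,12] is false.*

*Proof.* A two-site density is proportional to the difference of two level-one momenta whose orderings differ by a transposition of neighbours. So $\mathrm{YDI}(G)$ is generated by the conformal generators and operators of the form (1.2). If it were equal to $\mathrm{PFI}(G)$, all these operators would kill the periods. By Theorem 3 the whole ideal would then kill $\Psi$. But $R\in\mathrm{PFI}(G)$ and $R\Psi\neq0$. ∎

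## 5. Discussion

For generic rapidities the Yangian bootstrap is complete in every dimension and at every loop order. The conformal generators and the level-one momentum generate a maximal ideal, so no independent differential equation can be added. The solution space is finite-dimensional, and boundary conditions are needed only to select a linear combination within it.

Regular fishnets are not generic, because they have parallel lines. The eigenvalue relation sees only the parameters at the ends of the lines. It cannot tell whether two lines of equal rapidity cross, and so it also admits integrals belonging to other lattices, such as $\Psi$. The cut relations record which ends are joined, and by Theorem 1 this information suffices.

The hypothesis $a\notin\Lambda$ is a real restriction. It allows the isotropic square and hexagonal fishnets in two dimensions, and anisotropic fishnets with generic anisotropy in any dimension. It excludes the canonical power $a=D/2-1$, in particular unit propagators in four dimensions. We make no claim of completeness there.
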